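\documentclass[12pt]{amsart}
\usepackage[a4paper,scale=.82,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\defin}[1]{{\bf #1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\se}{\mathbb{E}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cts}{\mathbf{C}_c}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\wg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}

\title[Splitting trees and scale functions]{Splitting trees and scale functions:\\ a short proof of the Lambert--Uribe Bravo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G51, 60J80, 05C05}

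\begin{document}
\begin{abstract}
Lambert and Uribe Bravo proved that the measures on binary totally ordered measured (TOM) trees with the splitting property and constant sojourn are those coded by spectrally positive L\'evy processes.
We give a short proof of their theorem, which treats compact and non-compact trees together.
It rests on one invariant: the sojourn plus the mean mass of the ball of radius $r$ around the root.
A moment recursion shows that this function of $r$ determines the measure, and a first moment computation shows that it is the scale function of a L\'evy process.
The assumption that the trees are binary turns out to be unnecessary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
In the splitting trees of \cite{GK}, individuals have independent lifetimes with a common law and reproduce at a constant rate, one child at a time.
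Lambert \cite{Lam} showed that if such a tree is cut at height $r$ and explored in a suitable order, the height of the explorer is a L\'evy process of finite variation reflected below $r$.
The coding of genealogies by L\'evy processes goes back to \cite{LGLJ}.
Lambert and Uribe Bravo \cite{LUB} removed the restriction on the variation and proved a converse: a Poisson description of the subtrees along an ancestral line, called the splitting property, characterizes the trees obtained in this way.

Their proof, the only one we know of, works with processes.
For the converse, it assembles a path from a Poisson forest and shows that this path is Markov, and then L\'evy, by decomposing it around the excursion that straddles a fixed time.
For non-compact trees this is repeated below each level $r$, a limit is taken as $r\to\infty$, and the approximating processes are identified with reflections of the limit.
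The direct part requires that reflection and time change produce the same law, which is proved by excursion theory at the barrier.

We work instead with one increasing function $W$, whose value at $r$ is the sojourn plus the mean mass of the ball of radius $r$.
The proof has three steps.
\begin{enumerate}
\item The splitting property expresses each moment of the tree through lower ones, so $W$ determines the measure.
\item For a reflected L\'evy process, $W$ is the scale function, wherever the barrier is placed. By the first step, the trees obtained from different barriers are consistent.
\item For any measure with the splitting property, $W$ is a scale function. This follows by computing the mean mass explored after a small time.
\end{enumerate}
In particular, the converse constructs no process and proves no Markov property, and time changes are never used.

Several ingredients are borrowed.
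The Poissonian description of the reflected process (Proposition \ref{poisson}) and the deterministic facts of the appendix are essentially in \cite{LUB}; we include proofs.
The role of the scale function in splitting trees of finite variation is due to \cite{Lam}.
Formula \eqref{green} below is a special case of a resolvent formula of Pistorius \cite{Pis}, and is also proved here.
The first step is in the spirit of Kac's moment formula \cite{FP} and of the method of moments for metric measure spaces \cite{GPW,FR}, and it uses the shuffle product of iterated integrals \cite{Ree}.
Finding an exponent as a limit of simpler ones, as in the third step, is a familiar device; compare the characterization of L\'evy trees in \cite{Wei}.

\subsection{Statement of the results}
We use the setting of \cite{LUB}.
Let $(\tau,d,\rho)$ be a complete, locally compact, rooted real tree which is not reduced to its root.
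Write $|\sigma|=d(\rho,\sigma)$ for the height of $\sigma$, $[\sigma,\sigma']$ for the arc between two points, and $\sigma\wedge\sigma'$ for their most recent common ancestor.

\begin{definition}
A \defin{TOM tree} $\tc$ is such a tree together with a total order $\leq$ and a locally finite Borel measure $\mu$ satisfying:
\begin{description}
\item[Or1] if $\sigma_1\in[\rho,\sigma_2]$ then $\sigma_2\leq\sigma_1$;
\item[Or2] if $\sigma_1<\sigma_2$ then $[\sigma_1,\sigma_1\wedge\sigma_2)<\sigma_2$;
\item[Mes] $\mu$ is diffuse, and $\mu\{\sigma:\sigma_1\leq\sigma\leq\sigma_2\}>0$ whenever $\sigma_1<\sigma_2$.
\end{description}
It has \defin{sojourn} $a\geq0$ if $\mu([\rho,\sigma])=a|\sigma|$ for all $\sigma$.
It is \defin{binary} if removing a point never leaves more than three components.
\end{definition}

Trees are taken up to isomorphism.
We set $\zeta=\mu(\tau)$ and $H=\sup_\sigma|\sigma|$.
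Closed balls are compact, so $\tau$ is compact exactly when $H<\infty$.
The \defin{truncation} $\tc^r$ is the restriction of $\tc$ to $\tau^r=\{\sigma:|\sigma|\leq r\}$.

Let $f:[0,\zeta]\to[0,\infty)$, with $0<\zeta<\infty$, be c\`adl\`ag with no negative jumps and $f(\zeta)=0$.
Let $\phi$ be the projection of $[0,\zeta]$ onto its quotient by the pseudo-distance $f(t)+f(u)-2\inf_{[t,u]}f$.
The map $\phi$ is right-continuous.
Each point $\phi(t)$ has a \defin{last visit}, namely $\inf\{u>t:f(u)<f(t)\}\wedge\zeta$.
Thus $t<\zeta$ is a last visit if and only if $f$ takes values below $f(t)$ immediately after $t$.
We call $f$ a \defin{contour} if almost every time is a last visit.
The tree it \defin{codes} is the quotient, rooted at $\phi(\zeta)$, ordered by last visits, and measured by $\mu=\leb\circ\phi^{-1}$.
Note that $|\phi(t)|=f(t)$.

\begin{theorem}[Duquesne]\label{coding}
Every contour codes a compact TOM tree, and every compact TOM tree is coded by exactly one contour.
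\end{theorem}

This is the coding theorem of \cite[Theorem 1.1 and Section 2.1]{Duq}, with time reversed and $\mu$ diffuse; see also \cite[Theorem 1]{LUB}.
It is needed to state the main theorem, and it is the only result on TOM trees that we quote.
We use it to identify the set $\cts$ of compact TOM trees with the set of contours, which is a Borel subset of Skorohod space.
We write $X_t$ for the value of the contour at $t<\zeta$; functions of $X_t$ are understood to vanish when $t\geq\zeta$.
The set of all TOM trees carries the $\sigma$-field generated by the truncations, and $\kappa^r$ denotes the image of a measure $\kappa$ under truncation at $r$.

For $\gamma\in[\rho,\sigma)$, the \defin{right subtree} of $\sigma$ at $\gamma$ is $R_{\sigma,\gamma}=\{\sigma':[\sigma,\gamma)<\sigma'\leq\gamma\}$, rooted at $\gamma$.
In a compact tree we set
\[
\Xi_\sigma=\sum_{\gamma:\,R_{\sigma,\gamma}\neq\{\gamma\}}\delta_{(|\gamma|,R_{\sigma,\gamma})}
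\quad\text{and}\quad \Xi_t=\Xi_{\phi(t)}.
\]

\begin{definition}
A measure $\kappa$ on TOM trees has the \defin{splitting property} if the following holds for all $r,t>0$.
We have $\kappa^r(\zeta>t)<\infty$, and under $\kappa^r$, on $\{\zeta>t\}$ and given $X_t=x$, the measure $\Xi_t$ is Poisson on $[0,x]\times\cts$ with intensity $ds\,\kappa^{r-s}(d\tc)$.
\end{definition}

Now let $\p_x$ be the law of a spectrally positive L\'evy process started at $x$, possibly killed, with $\se_0(e^{-\lambda X_t})=e^{t\Psi(\lambda)}$.
Killing is regarded as a jump to $+\infty$.
The \defin{Laplace exponent} has the form
\begin{equation}\label{LK}
\Psi(\lambda)=-q+\alpha\lambda+\beta\lambda^2+\int_0^\infty\big(e^{-\lambda x}-1+\lambda x\one_{x\leq1}\big)\,\pi(dx),
\end{equation}
where $q,\beta\geq0$ and $\int(1\wedge x^2)\,\pi(dx)<\infty$.
We exclude subordinators, that is, we require $\Psi(\infty)=\infty$.
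Let $b$ be the largest root of $\Psi$; the exponent is \defin{supercritical} if $b>0$ and \defin{(sub)critical} if $b=0$.
Let $\nu$ be the measure of the excursions of $X$ above its running minimum $\underline X$, with $-\underline X$ as local time.
For an excursion, $\zeta$ and $H$ denote its duration and its supremum.

To \defin{reflect} a path below $r$ is to replace it by $X_t-(\sup_{u\leq t}X_u-r)^+$, to restart it independently from $r$ whenever it is killed, and to end it when it comes down to $0$.
Let $\q^r_x$, for $0<x\leq r$, and $\nu^r$ be obtained in this way from $\p_x$ and $\nu$.
We shall see that $\nu^r$ is carried by contours, so that it is a measure on $\cts$ (called $\eta^r$ in \cite{LUB}).

\begin{theorem}[Lambert and Uribe Bravo]\label{main}
For each Laplace exponent $\Psi$ there is a unique measure $\eta^\Psi$ on TOM trees whose truncation at every level $r$ is $\nu^r$.
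It has the splitting property and is concentrated on binary trees with sojourn $a=\lim_{\lambda\to\infty}\lambda/\Psi(\lambda)$.
The mass it gives to non-compact trees is $b$, which is finite, and is positive exactly when $\Psi$ is supercritical.
If $\Psi$ is (sub)critical, $\eta^\Psi$ is the image of $\nu$ under the coding map.

Conversely, let $\kappa$ be a non-zero measure on TOM trees with the splitting property, under which almost every tree has sojourn $a$.
Then $\kappa=\eta^\Psi$ for a Laplace exponent $\Psi$, which is given for large $\lambda$ by
\begin{equation}\label{formula}
\frac{\lambda}{\Psi(\lambda)}=a+\kappa\Big(\int_\tau e^{-\lambda|\sigma|}\,\mu(d\sigma)\Big).
\end{equation}
\end{theorem}

This contains Theorem 2 of \cite{LUB}, whose converse assumes in addition that $\kappa$ is concentrated on binary trees.

\subsection{Organization}
Sections \ref{momentSection}, \ref{levySection} and \ref{converseSection} carry out the three steps above.
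The direct part of Theorem \ref{main} is proved at the end of Section \ref{levySection}, and the converse at the end of Section \ref{converseSection}.
Appendix \ref{app} contains two elementary lemmas, on right subtrees and on truncations.

\section{Moments of measures on compact TOM trees}\label{momentSection}
In this section we show that a splitting measure is determined by its first moment.
We allow the measures at different levels to be inconsistent, since their consistency is one of the things we want to deduce.

For a measure $\kappa_r$ on $\cts$, define its \defin{mean profile} $U_r$ by
\[
U_r(g)=\kappa_r\Big(\int_\tau g(|\sigma|)\,\mu(d\sigma)\Big)=\kappa_r\Big(\int_0^\zeta g(X_t)\,dt\Big).
\]

\begin{definition}
A \defin{splitting family} with sojourn $a$ is a family $(\kappa_r,r>0)$ of measures on $\cts$, measurable in $r$, such that for every $r$:
\begin{description}
\item[F1] $\kappa_r$-almost every tree has sojourn $a$ and $H\leq r$;
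\item[F2] $\kappa_r(e^{\theta\zeta}-1)<\infty$ for some $\theta=\theta(r)>0$;
\item[F3] if $\Pi_{r,x}$ is Poisson on $[0,x)\times\cts$ with intensity $ds\,\kappa_{r-s}(d\tc)$, then for all measurable $F\geq0$,
\[
\kappa_r\Big(\int_\tau F(|\sigma|,\Xi_\sigma)\,\mu(d\sigma)\Big)=\int U_r(dx)\,\se\big(F(x,\Pi_{r,x})\big).
\]
\end{description}
\end{definition}

Since $\mu=\leb\circ\phi^{-1}$, condition \defin{F3} is the splitting property integrated over $t$.
Condition \defin{F2} holds as soon as, for some $u>0$ and $p<1$,
\begin{equation}\label{tail}
\kappa_r(1\wedge\zeta)<\infty
\quad\text{and}\quad
\kappa_r(\zeta>t+u)\leq p\,\kappa_r(\zeta>t)\text{ for almost every }t>0.
\end{equation}
Indeed, the inequality extends to all $t>0$ by right-continuity, so $\kappa_r(\zeta>t)$ decays exponentially.

A \defin{word} $\wg=g_1\cdots g_n$, with $n\geq1$, is a sequence of bounded Borel functions from $[0,\infty)$ to $[0,\infty)$.
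We associate with it the functional
\[
I_\wg(\tc)=\int_{\sigma_1<\cdots<\sigma_n}\prod_{i=1}^n g_i(|\sigma_i|)\,\mu(d\sigma_i)
=\int_{0<t_1<\cdots<t_n<\zeta}\prod_{i=1}^n g_i(X_{t_i})\,dt_i .
\]
The two integrals agree because almost every time is a last visit.
In particular $I_1=\zeta$.

\begin{lemma}\label{algebra}
The linear span of the $I_\wg$ is closed under products and generates the $\sigma$-field of $\cts$.
\end{lemma}
\begin{proof}
Split the integral $I_\wg I_{\wg'}$ according to how the two increasing sequences of times interlace.
This writes it as the sum of the functionals of all shuffles of $\wg$ and $\wg'$.
Next, the word made of $k$ letters $1$ followed by $g$ has functional $\int_0^\zeta t^kg(X_t)\,dt/k!$.
By polynomial approximation, $\int_0^\zeta\varphi(t)g(X_t)\,dt$ is measurable with respect to the $I_\wg$ for every continuous $\varphi$.
For continuous $g$, so is $g(X_t)$, by right-continuity.
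\end{proof}

Truncation at $r$ acts on $I_\wg$ by multiplying each letter by $\one_{[0,r]}$.
Hence $(r,\tc)\mapsto\tc^r$ is measurable.

\begin{proposition}\label{unique}
Two splitting families with the same sojourn and the same mean profiles $(U_r,r>0)$ are equal.
\end{proposition}
\begin{proof}
We first show that $a$ and the profiles determine $\kappa_r(I_\wg)$ for all $r$ and $\wg$.
For words of one letter this is the definition of $U_r$.

Consider a word $g\wg$ and fix its first point $\sigma$.
By Lemma \ref{dictionary}, the later points lie on $[\rho,\sigma]$ or in the right subtrees of $\sigma$, and the heights of their common ancestors with $\sigma$ are non-increasing.
Group the points according to this height.
Outside a null set, a group either lies in one right subtree or is a single point of $[\rho,\sigma]$, where $\mu$ is $a$ times length.
Distinct groups use distinct atoms of $\Xi_\sigma$, and the factorial moment measures of a Poisson measure are the powers of its intensity \cite[Ch.~4]{LP}.
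Therefore \defin{F3} gives
\begin{equation}\label{recursion}
\kappa_r(I_{g\wg})=\int U_r(dx)\,g(x)\sum_{\wg=\wg_1\cdots\wg_k}\ \int_{x>s_1>\cdots>s_k>0}\ \prod_{j=1}^kA_r(s_j,\wg_j)\,ds_j .
\end{equation}
Here the sum runs over all ways of cutting $\wg$ into consecutive words, and
\[
A_r(s,g_1\cdots g_n)=\kappa_{r-s}\big(I_{g_1(s+\cdot)\cdots g_n(s+\cdot)}\big)+a\,g_1(s)\one_{n=1}.
\]
The words on the right of \eqref{recursion} are shorter than $g\wg$, so the claim follows by induction.

Now let $(\kappa_r)$ and $(\tilde\kappa_r)$ be the two families.
By Lemma \ref{algebra} they give the same integral to each $I_\wg\zeta^k$.
Thus the finite measures $\kappa_r(I_\wg;\zeta\in\cdot)$ and $\tilde\kappa_r(I_\wg;\zeta\in\cdot)$ have the same moments.
They have an exponential moment by \defin{F2}, since $I_\wg\leq C\zeta^n$ for a word of $n$ letters, so they are equal.
It follows that the finite measures $\zeta\one_{\zeta\leq N}\,\kappa_r$ and $\zeta\one_{\zeta\leq N}\,\tilde\kappa_r$ agree on the algebra spanned by $1$ and the $I_\wg$.
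The elements of this algebra are bounded on $\{\zeta\leq N\}$, so the two measures coincide by the monotone class theorem.
As $0<\zeta<\infty$, we get $\kappa_r=\tilde\kappa_r$.
\end{proof}

\begin{corollary}\label{consistent}
Suppose that the profiles $U_r$ of a splitting family are the restrictions to $[0,r]$ of a single measure.
Then, for all $r,c>0$, truncation at $r$ maps $\kappa_{r+c}$ to $\kappa_r$.
\end{corollary}
\begin{proof}
Fix $c$ and let $\tilde\kappa_r$ be the image of $\kappa_{r+c}$ under truncation at $r$.
Its profile is $U_r$, and it inherits \defin{F1} and \defin{F2}.
If $|\sigma|\leq r$, truncation at $r$ replaces each atom $(s,\tc)$ of $\Xi_\sigma$ by $(s,\tc^{r-s})$.
This turns a Poisson measure of intensity $ds\,\kappa_{r+c-s}$ into one of intensity $ds\,\tilde\kappa_{r-s}$.
So $(\tilde\kappa_r)$ satisfies \defin{F3}, and Proposition \ref{unique} applies.
\end{proof}

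\begin{lemma}\label{binary}
The measures of a splitting family are concentrated on binary trees.
\end{lemma}
\begin{proof}
A \emph{branch} at $\gamma$ is a component of $\tau\setminus\{\gamma\}$ not containing $\rho$.
Branches are open, so they have positive mass by the right-continuity of $\phi$.
Suppose that there are $k+1$ distinct branches at $\gamma$.
Choose one point in each, outside any prescribed null set, and let $\sigma$ be the smallest of these points.
By \defin{Or1} and \defin{Or2} the other $k$ lie in $R_{\sigma,\gamma}$, in distinct branches at its root.

By \defin{F3}, almost no $\sigma$ has a non-trivial right subtree at height $0$.
So, under every $\kappa_r$, there is only one branch at the root.
By \defin{F3} again, the same is true in every right subtree of almost every $\sigma$.
Hence $k\leq1$.
\end{proof}

\section{Trees coded by reflected L\'evy processes}\label{levySection}
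In this section we check that $(\nu^r)$ is a splitting family, compute its profiles, and deduce the direct part of Theorem \ref{main}.
Fix $\Psi$ and let $a=\lim_{\lambda\to\infty}\lambda/\Psi(\lambda)$.
We use the following textbook facts; see \cite[Chs.~IV, VI and VII]{Ber} and \cite[Theorem 8.1]{Kyp}.
\begin{description}
\item[L1] Under $\p_0$, almost surely, $\underline X_t<0$ and $\int_0^t\one_{X_u=\underline X_u}\,du=-a\underline X_t$ for all $t>0$. Also $\p_0(\underline X_\infty\leq-x)=e^{-bx}$.
\item[L2] The excursions above $\underline X$, indexed by $-\underline X$, form a Poisson point process with characteristic measure $\nu$, stopped at the first infinite excursion.
The infinite excursions are those with $H=\infty$ and have mass $b$.
Both $\nu(1\wedge\zeta)$ and $\nu(H\geq\eps)$, for $\eps>0$, are finite.
From any stopping time at which it is positive, the excursion evolves as the L\'evy process until it hits $0$.
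\item[L3] There is a continuous increasing function $W$ on $[0,\infty)$, the \defin{scale function}, such that $\int_0^\infty e^{-\lambda y}W(y)\,dy=1/\Psi(\lambda)$ for $\lambda>b$. In particular $W(0)=a$.
\end{description}

\subsection{The splitting property}
Killing has the same effect on the reflected path as a jump of size $r$.
So $\q^r_x$ comes from the reflection of an unkilled L\'evy process, and is strongly Markov \cite[Proposition VI.1]{Ber}.
Under $\nu^r$, the path follows an excursion of $\nu$, and if this reaches $[r,\infty]$ it continues with law $\q^r_r$.
It is Markov with the transitions of $\q^r$.

\begin{lemma}\label{basic}
The measure $\nu^r$ satisfies \eqref{tail} and is carried by contours.
Moreover $\nu^r(X_t=r)=0$ for every $t>0$.
\end{lemma}
\begin{proof}
We have $\nu^r(1\wedge\zeta)\leq\nu(1\wedge\zeta)+\nu(H\geq r)<\infty$.
A reflected path lies below the free path with the same starting point.
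Hence $\q^r_x(\zeta>u)\leq\p_0(\underline X_u>-r)$, which is less than $1$ for large $u$ by \defin{L1}.
The Markov property then gives \eqref{tail}.
The same comparison and \defin{L1} show that each $t>0$ is a last visit almost everywhere on $\{\zeta>t\}$.
By Fubini's theorem, almost every path is a contour.

The reflected process can be at $r$ only when the unkilled process that drives it is at its running maximum.
By time reversal, the probability of this at a fixed time $t>0$ is the probability that the driving process stays at or above its starting point until $t$.
This is zero by \defin{L1}.
\end{proof}

\begin{proposition}\label{poisson}
Let $0<x<r$.
Under $\q_x^r$, the excursions above $\underline X$, marked with the levels at which they start, form a Poisson measure on $(0,x)\times\cts$ with intensity $ds\,\nu^{r-s}$.
Moreover $\leb\{u:X_u=\underline X_u\leq s\}=as$ for all $s\leq x$.
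\end{proposition}
\begin{proof}
Let $\Pi$ be a Poisson measure with this intensity, and read its atoms by decreasing level.
Call $(s,e)$ \emph{high} if $s+H(e)=r$.
Since $\nu(H\geq r-x)<\infty$, only finitely many atoms of $\Pi$ are high.

Reflection has no effect before the first excursion of the L\'evy process that reaches $[r,\infty]$.
If this excursion starts at level $s>0$, then until the return to $s$ it undergoes the operation that takes $\nu$ to $\nu^{r-s}$.
By \defin{L2}, the excursions under $\q^r_x$ up to and including the first high one (all of them, if none is high) have the law of the corresponding atoms of $\Pi$.
When that excursion ends, the process starts afresh with law $\q^r_s$.
Likewise, given the atoms already read, $\Pi$ is Poisson with the same intensity below $s$.
Repeating the argument matches all the atoms in finitely many steps.

Outside the high excursions the path consists of pieces of the L\'evy process, so the last assertion follows from \defin{L1}.
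\end{proof}

Apply Proposition \ref{poisson} to the path after time $t>0$, and translate it by Lemma \ref{dictionary}.
We obtain:
\begin{equation}\label{split}
\text{under $\nu^r$, given $X_t=x$, the measure $\Xi_t$ is Poisson with intensity $\one_{s<x}\,ds\,\nu^{r-s}$.}
\end{equation}
We also obtain $\mu([\rho,\gamma])=a|\gamma|$ for all strict ancestors $\gamma$ of the points $\phi(t)$ with $t>0$ rational.
By the right-continuity of $\phi$, every point with a strict descendant is such an ancestor.
The identity extends to the leaves because $\mu$ is diffuse.
Together with Lemma \ref{basic}, this shows that $(\nu^r,r>0)$ is a splitting family with sojourn $a$.

\subsection{The mean profile and the construction of \texorpdfstring{$\eta^\Psi$}{the measure}}
\begin{proposition}\label{profile}
The mean profile $U_r$ of $\nu^r$ is the restriction of $dW$ to $(0,r]$.
\end{proposition}
\begin{proof}
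Let $g$ be smooth with support in $[\delta,r-\delta]$, where $0<\delta<r/2$, and set
\[
h(x)=\int_0^\infty g(x+y)W(y)\,dy,\qquad h(\infty)=0.
\]
Then $h$ is smooth and vanishes on $[r-\delta,\infty]$.
Let $L$ be the generator of the L\'evy process.
For $\lambda>b$, the transform $\hat h(\lambda)=\int_{\mathbb R}e^{\lambda x}h(x)\,dx$ equals $\hat g(\lambda)/\Psi(\lambda)$, and $\widehat{Lh}=\Psi\hat h$ by \eqref{LK}.
Hence $Lh=g$.
We claim that
\begin{equation}\label{green}
G(x):=\q^r_x\Big(\int_0^\zeta g(X_t)\,dt\Big)=h(0)-h(x)\quad\text{for }0<x\leq r.
\end{equation}
Put $v=G+h-h(0)$, which is finite because $\zeta$ has finite mean.
For $x<r$, let $p(x)$ be the probability that the process started at $x$ leaves $(0,r)$ upwards.
Then $p(x)<1$, since otherwise the reflected process would never reach $0$.
Dynkin's formula up to the exit from $(0,r)$ and the Markov property give
\[
G(x)=(1-p(x))h(0)-h(x)+p(x)G(r),\quad\text{that is,}\quad v(x)=p(x)v(r).
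\]
On the other hand $v(r)=v(r-\delta)$, because there are no negative jumps and $g=h=0$ on $[r-\delta,r]$.
So $v(r)=0$, and \eqref{green} follows.

Let $S$ be the first time at which an excursion is at least $\delta$.
The Markov property at $S$ and \eqref{green} give $U_r(g)=\nu(h(0)-h(X_S);S<\zeta)$, in which $r$ does not appear.
So there is one Radon measure $U$ on $(0,\infty)$ such that $U_r=U$ on $(0,r)$ for every $r$.
For $x<\delta$, we can also compute $G(x)$ from Proposition \ref{poisson}, which gives
\[
h(0)-h(x)=\int_0^xU\big(g(s+\cdot)\big)\,ds .
\]
Differentiating at $x=0$, we find $U(g)=-\int g'(y)W(y)\,dy=\int g\,dW$.
Finally, $U_r$ has no atom at $0$ because $\mu$ is diffuse, and none at $r$ by Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, direct part]
By Proposition \ref{profile} and Corollary \ref{consistent}, the measures $\nu^r$ are consistent under truncation.
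The sets $\{1/(n+1)<H\wedge1\leq1/n\}$, $n\geq1$, partition the trees.
They are unaffected by truncation at integer levels $j$ and have finite $\nu^j$-mass.
Apply Kolmogorov's extension theorem to $(\nu^j)$ on each of them, and sum over $n$.
This gives a measure on consistent sequences of compact trees, hence, by Lemma \ref{limits}, a measure $\eta^\Psi$ on TOM trees with truncations $\nu^r$.
It is unique because it is finite on these sets and the truncations generate the $\sigma$-field.

The splitting property is \eqref{split} together with Lemma \ref{basic}.
The trees have sojourn $a$ and are binary because their truncations do and are (Lemma \ref{binary}).
Next,
\[
\eta^\Psi(H\geq r)=\nu^r(H=r)=\nu(H\geq r),
\]
which decreases to $b$ as $r\to\infty$.
So the non-compact trees have mass $b$.
The measures $\eta^\Psi$, $\nu^r$ and $\nu$ agree on $\{H<r\}$.
If $b=0$, letting $r\to\infty$ gives $\eta^\Psi=\nu$.
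\end{proof}

\section{The Laplace exponent of a measure with the splitting property}\label{converseSection}
Let $\kappa$ be as in the converse part of Theorem \ref{main}.
In view of Propositions \ref{unique} and \ref{profile}, it is enough to show that $(\kappa^r)$ is a splitting family and that the right side of \eqref{formula} has the stated form.

Call $t>0$ \defin{regular} if, for every integer $r$, it is a last visit for $\kappa^r$-almost every tree with $\zeta>t$.
By Fubini's theorem almost every $t$ is regular.
For regular $t$ and integer $r$, almost everywhere on $\{\zeta>t\}$ we have $X_t>0$ and, by Lemma \ref{dictionary},
\begin{equation}\label{after}
\int_t^\zeta g(X_u)\,du=a\int_0^{X_t}g(s)\,ds+\int I_{g(s+\cdot)}(\tc)\,\Xi_t(ds,d\tc).
\end{equation}
Set $m_t=a+\kappa(t\wedge\zeta)$.

\begin{lemma}\label{finite}
The quantities $\kappa(H>\eps)$, for $\eps>0$, and $m_t$ are finite, and $t/m_t\to0$ as $t\to0$.
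The family $(\kappa^r)$ is a splitting family with sojourn $a$.
\end{lemma}
\begin{proof}
Let $\eps<1$, and take a regular $t$ with $\kappa^2(\zeta>t)>0$.
In a compact tree, the right subtrees of a point have finite total mass, and only finitely many of them have height more than $\eps$.
A sum of a bounded non-negative function over a Poisson measure can be finite only if the function is integrable for the intensity.
So for some $x>0$,
\[
\int_0^x\kappa^{2-s}\big(\one_{H>\eps}+1\wedge\zeta\big)\,ds<\infty .
\]
For $s\leq1$ the integrand is at least $\kappa(H>\eps)+\kappa^1(1\wedge\zeta)$, so both terms are finite.
Hence so is $\kappa(1\wedge\zeta)\leq\kappa^1(1\wedge\zeta)+\kappa(H>1)$, and with it every $m_t$.

As $t\to0$, the ratio $m_t/t=a/t+\kappa(1\wedge(\zeta/t))$ tends to infinity unless $a=0$ and $\kappa$ is finite.
In that case $\Xi_t$ would vanish on a part of $\{\zeta>t\}$ of positive measure.
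There \eqref{after} with $g=1$ would give $\zeta=t$, which is absurd.

Conditions \defin{F1} and \defin{F3} hold by assumption.
By monotonicity it suffices to check \defin{F2} for integer $r$.
For regular $t$, \eqref{after} shows that the law of $\zeta-t$ under $\kappa^r$, given $\zeta>t$, is stochastically dominated by that of
\[
Z=ar+\sum_i\zeta(\tc_i),
\]
where the $\tc_i$ are the atoms of a Poisson measure of intensity $r\kappa^r$.
The variable $Z$ is finite because $\kappa^r(1\wedge\zeta)<\infty$.
Choosing $u$ with $\p(Z>u)<1$ gives \eqref{tail}.
\end{proof}

Let $w(\lambda)$ be the right side of \eqref{formula}.
It is the increasing limit, as $r\to\infty$, of
\[
w_r(\lambda)=a+\kappa^r\Big(\int_0^\zeta e^{-\lambda X_u}\,du\Big),
\]
which is finite by \defin{F2}.
The next proposition exhibits $\lambda/w(\lambda)$ as a limit of exponents of compound Poisson processes with drift.

\begin{proposition}\label{approx}
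There are $\lambda_0>0$ and integers $r(t)$ such that, for all $\lambda\geq\lambda_0$, we have $0<w(\lambda)<\infty$ and
\[
\Psi_t(\lambda):=\frac{\lambda-\kappa^{r(t)}\big(1-e^{-\lambda X_t}\big)}{m_t}\longrightarrow\frac{\lambda}{w(\lambda)}
\]
as $t\to0$ through regular times.
\end{proposition}
\begin{proof}
Since $\kappa\neq0$, we have $w>0$.
Let $t$ be regular and $r$ an integer.
Cut the integral defining $w_r$ at time $t$, and take the mean of \eqref{after} with $g(x)=e^{-\lambda x}$.
By the splitting property,
\begin{equation}\label{renewal}
w_r(\lambda)=a+\kappa^r\Big(\int_0^{t\wedge\zeta}e^{-\lambda X_u}\,du\Big)+\int_0^r\kappa^r(X_t>s)\,e^{-\lambda s}\,w_{r-s}(\lambda)\,ds .
\end{equation}
Put $K_t=\kappa(\zeta>t)<\infty$.
Then \eqref{renewal} gives $w_r(\lambda)\leq m_t+K_tw_r(\lambda)/\lambda$.
Using this for one regular $t_0$, with $\lambda_0=2K_{t_0}+1$, we get $w(\lambda_0)\leq2m_{t_0}<\infty$.

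For each regular $t$, monotone and dominated convergence allow us to choose $r=r(t)$ so large that
\[
\kappa(t\wedge\zeta)-\kappa^r(t\wedge\zeta)\leq t
\quad\text{and}\quad
(w-w_r)(\lambda_0)+K_t\int_0^re^{-\lambda_0s}(w-w_{r-s})(\lambda_0)\,ds\leq t .
\]
Let $\lambda\geq\lambda_0$.
The differences $w-w_s$ are non-increasing in $\lambda$, so replacing $w_r$ and $w_{r-s}$ by $w$ in \eqref{renewal} causes an error of at most $t$.
After this replacement the last term of \eqref{renewal} is $w(\lambda)\,\kappa^r(1-e^{-\lambda X_t})/\lambda$.
Also, separating the trees with $H\leq\eps$ from the others,
\[
0\leq\kappa^r\Big(\int_0^{t\wedge\zeta}\big(1-e^{-\lambda X_u}\big)\,du\Big)\leq\lambda\eps\,m_t+t\,\kappa(H>\eps).
\]
Combining these estimates and dividing by $m_t$, we obtain
\[
\Big|\frac{w(\lambda)}{\lambda}\,\Psi_t(\lambda)-1\Big|\leq\lambda\eps+\frac{t}{m_t}\big(2+\kappa(H>\eps)\big).
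\]
Let $t\to0$, using Lemma \ref{finite}, and then let $\eps\to0$.
\end{proof}

It remains to run the classical compactness argument for L\'evy--Khintchine exponents.

\begin{proof}[Proof of Theorem \ref{main}, converse part]
For $\lambda>0$ let
\[
k_\lambda(x)=\frac{e^{-\lambda x}-1+\lambda(1-e^{-x})}{(1-e^{-x})^2}.
\]
This function extends continuously to $[0,\infty]$, with $k_\lambda(0)=\lambda(\lambda-1)/2$ and $k_\lambda(\infty)=\lambda-1$, and $k_2=1$.
With $M_t(dx)=(1-e^{-x})^2\,\kappa^{r(t)}(X_t\in dx)/m_t$ we have
\[
\Psi_t(\lambda)=\lambda\Psi_t(1)+\int k_\lambda\,dM_t,
\qquad M_t([0,\infty])=\Psi_t(2)-2\Psi_t(1).
\]
The functions $\Psi_t$ are convex, vanish at $0$, and converge on $[\lambda_0,\infty)$.
So $\Psi_t(1)$ and $\Psi_t(2)$ stay bounded as $t\to0$.
Along some sequence, $\Psi_t(1)$ converges to a number $c$ and $M_t$ converges weakly to a finite measure $M$ on $[0,\infty]$.
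Define
\[
\Psi(\lambda)=c\lambda+\int_{[0,\infty]}k_\lambda\,dM .
\]
This has the form \eqref{LK}, with $q=M\{\infty\}$, $\beta=M\{0\}/2$, and $\pi(dx)=(1-e^{-x})^{-2}M(dx)$ on $(0,\infty)$.
By Proposition \ref{approx}, $\Psi(\lambda)=\lambda/w(\lambda)$ for $\lambda\geq\lambda_0$, which is \eqref{formula}.
Since $w$ is non-increasing, $\Psi(\infty)=\infty$.
So $\Psi$ is a Laplace exponent.

By \eqref{formula}, the right-continuous function $y\mapsto a+\kappa(\mu(\tau^y))$ has Laplace transform $w(\lambda)/\lambda=1/\Psi(\lambda)$ for large $\lambda$.
It is therefore the scale function $W$ of $\Psi$.
By \defin{L3} and Proposition \ref{profile}, the splitting families $(\kappa^r)$ and $(\nu^r)$ have the same sojourn and the same mean profiles.
Proposition \ref{unique} gives $\kappa^r=\nu^r$ for all $r$, and so $\kappa=\eta^\Psi$.
\end{proof}

\appendix
\section{Right subtrees and truncations of TOM trees}\label{app}
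Let $f$ be a contour, $t<\zeta$ and $\sigma=\phi(t)$.
Since $f$ has no negative jumps, $\underline f(u)=\inf_{[t,u]}f$ decreases continuously from $f(t)$ to $0$ on $[t,\zeta]$.
For $0\leq s\leq f(t)$, let $[t_s^-,t_s^+]$ be the interval on which $\underline f=s$, and let $\gamma_s$ be the ancestor of $\sigma$ at height $s$.

\begin{lemma}\label{dictionary}
The set $\{\sigma':\sigma'>\sigma\}$ is the disjoint union of the $R_{\sigma,\gamma_s}$, $s<f(t)$, which follow one another in order of decreasing $s$.
If $t$ is a last visit, this set is visited exactly during $(t,\zeta]$, up to a null set of times.
For $s<f(t)$, the subtree $R_{\sigma,\gamma_s}$ is non-trivial if and only if $t_s^-<t_s^+$, and its contour is then $f(t_s^-+\cdot)-s$ on $[0,t_s^+-t_s^-]$.
Finally,
\[
\mu([\rho,\gamma_s])=\leb\{u\geq t:f(u)=\underline f(u)\leq s\}.
\]
\end{lemma}
\begin{proof}
Either $t_s^+=\zeta$, or $f$ takes values below $s$ immediately after $t_s^+$.
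In both cases $f(t_s^+)=s$ and $t_s^+$ is a last visit.
The point visited is at distance $f(t)-s$ from $\sigma$, so it is $\gamma_s$.
Since points are ordered by their last visits, $R_{\sigma,\gamma_s}$ consists of the points whose last visit lies in $[t_s^-,t_s^+]$.
This proves the first assertion.
It also gives $R_{\sigma,\gamma_s}=\phi([t_s^-,t_s^+])$, because a point visited in that interval is not visited after it.
The next two assertions follow, since almost every time is a last visit.
So does the formula, because the set of times in it is mapped into $[\rho,\gamma_s]$ and contains the last visit to each point of this arc.
\end{proof}

\begin{lemma}\label{limits}
The truncations of a TOM tree are compact TOM trees.
Conversely, if $\tc_1,\tc_2,\ldots$ are compact TOM trees and each $\tc_n$ is the truncation of $\tc_{n+1}$ at $n$, then they are the truncations of a TOM tree.
\end{lemma}
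\begin{proof}
For the first assertion, only the positivity in \defin{Mes} needs checking.
Let $\sigma_1<\sigma_2$ in $\tau^r$.
The arc $[\sigma_1,\sigma_1\wedge\sigma_2)$ is non-degenerate by \defin{Or1}.
By compactness of $\tau^r$, it contains a closed subarc, with ends $\gamma<\gamma'$, from which no side branch reaches height $r$.
By \defin{Or1} and \defin{Or2}, the points $\sigma$ with $\gamma<\sigma\leq\gamma'$ lie between $\sigma_1$ and $\sigma_2$, and belong to this subarc or to its side branches.
They therefore lie in $\tau^r$, and they have positive mass.

For the converse, identify each $\tc_n$ with the ball of radius $n$ in $\tc_{n+1}$, and take the union with the induced distance, order and measure.
Any finite set, arc or Cauchy sequence lies in some $\tc_n$, and the mass of an order interval is at least that of its trace on $\tc_n$.
So the union inherits all the axioms.
\end{proof}

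\end{document}
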